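\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[The embedding theorem for affine cellular algebras]
{A short proof, and a correction, of the embedding theorem
for affine cellular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Carvalho, Koenig, Lomp and Shalile says that an affine cellular
algebra satisfies a polynomial identity, and relates semiprimeness, the
determinants of the cell forms, and embedding into the asymptotic algebra.
We give a one-page proof using only the matrices by which the algebra acts
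on its cell lattices. The three-way equivalence in the original statement is
false as printed. We prove a corrected equivalence, prove every true
implication of the printed statement under its original hypotheses, and give
a counterexample to each of the others.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Koenig and Xi \cite{KX} introduced affine cellular algebras, generalising the
cellular algebras of Graham and Lehrer \cite{GL}. Such an algebra $A$ has a
finite chain of ideals whose layers are matrix spaces $M_{n_j}(B_j)$ over
commutative rings, with products $X*Y=X\psi_jY$. Koenig and Xi showed that if
every $\det\psi_j$ is a unit, then $A$ is isomorphic to its \emph{asymptotic
algebra} $\prod_jM_{n_j}(B_j)$ \cite[Theorem 3.12]{KX}.

The main theorem of Carvalho, Koenig, Lomp and Shalile
\cite[Theorem 4.3]{CKLS} includes this result, shows that $A$ always satisfies
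a polynomial identity, and treats the case in which the $\det\psi_j$ are only
non-zero-divisors. Their proof studies each layer as a ring without identity,
transfers the results to an algebra containing the layer, and inducts on the
chain. It draws on twelve preliminary results (2.1, 2.2, 2.4--2.6, 3.2, 3.3,
3.5, 3.10, 3.11, 3.14 and 4.2 there), and quotes the Amitsur--Levitzki
theorem, multilinearisation of identities, McCoy's theorem and
\cite[Proposition 2.2]{KX}. Li and Sun \cite[Corollary 4.7]{LS} later
approached the sufficient condition for semiprimeness through the Jacobson
radical and the classification of simple modules. I know of no other
treatment of the whole theorem.

\subsection*{What is new}
The main contribution is the proof in Section~\ref{sec:proof}, which quotes
no results. In \cite{CKLS}, $A$ is mapped to the endomorphism rings of the
layers, which are then identified with matrix rings under a hypothesis on
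$\psi_j$. But the image of $A$ lies in the matrix rings with no hypothesis at
all. Starting from this observation, we need no theory of the layers as rings,
no transfer results and no composition of identities.

Part (2) of \cite[Theorem 4.3]{CKLS} cannot be proved literally as printed.
Its index ranges each omit an endpoint, and its embedding condition must be
imposed on the quotients of $A$ as well as on $A$. Theorem~\ref{main} is the
corrected statement. Section~\ref{sec:printed} shows that it contains every
true implication of the printed one. There we also prove a result which
appears to be new: if the $B_j$ are reduced, the embedding condition for $A$
alone is equivalent to semiprimeness of $A$ alone
(Proposition~\ref{single}).

\subsection*{Credit for the method}
Mapping an algebra to an asymptotic algebra through its action on cells goes
back to Lusztig \cite{Lu}. Formula \eqref{form} below is the affine version of
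the basic formula for cell modules in \cite[\S2]{GL}; compare
\cite[Proposition 2.2]{KX} and the maps $\varphi,\varphi'$ of
\cite[\S2]{CKLS}. Vlasenko \cite{Vl} used the resulting triangularity for
affine Temperley--Lieb algebras. The use of the adjugate matrix to compute
endomorphisms is from \cite{CKLS}.

\section{Setting and statement}

An element of a commutative ring is \emph{regular} if it is not a zero
divisor. A ring is \emph{semiprime} if it has no non-zero nilpotent ideal, or
equivalently no non-zero ideal of square zero. We write $c(A)$ for the centre
of $A$ and $e_{pq}$ for matrix units.

By definition \cite[Definition 2.1]{KX}, an affine cellular algebra $A$ over a
commutative Noetherian ring $k$ is unital and has a chain of ideals
\[
0=J_{-1}\subset J_0\subset\dots\subset J_n=A
\]
with isomorphisms of $A/J_{j-1}$-bimodules
\[
L_j:=J_j/J_{j-1}\cong\Delta_j\otimes_{B_j}\Delta'_j .
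\]
Here $B_j$ is a commutative unital ring, $\Delta_j$ is an
$(A/J_{j-1},B_j)$-bimodule, $\Delta'_j$ is a $(B_j,A/J_{j-1})$-bimodule, and
both are free of rank $n_j\geq1$ over $B_j$. This is all that our proofs use.
The remaining axioms concern finite generation of $B_j$ over $k$, an
involution, and a $k$-linear splitting of the chain.

Write the elements of $\Delta_j$ as columns and those of $\Delta'_j$ as rows.
This identifies $L_j$ additively with $R_j:=M_{n_j}(B_j)$. Let $[x]_j\in R_j$
be the matrix of $x\in J_j$. Products of matrices are always ordinary
products. The actions of $A$ on columns and rows are $B_j$-linear, so they are
given by ring homomorphisms $\lambda_j,\rho_j\colon A\to R_j$. These vanish on
$J_{j-1}$ and satisfy
\begin{equation}\label{act}
[ax]_j=\lambda_j(a)[x]_j,\qquad [xa]_j=[x]_j\,\rho_j(a)
\qquad(a\in A,\ x\in J_j).
\end{equation}
Choose $u\in J_j$ with $[u]_j=1$, and put
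$\psi_j=[u^2]_j=\lambda_j(u)=\rho_j(u)$. Computing each of $[xu]_j$ and
$[ux]_j$ by both rules in \eqref{act} gives
\begin{equation}\label{form}
\lambda_j(x)=[x]_j\,\psi_j,\qquad \rho_j(x)=\psi_j[x]_j\qquad(x\in J_j).
\end{equation}
In particular $[xy]_j=[x]_j\psi_j[y]_j$ for $x,y\in J_j$, so $\psi_j$ is the
``swich matrix'' of \cite{KX,CKLS}. Put $d_j=\det\psi_j$.

By \eqref{act},
\begin{equation}\label{ker}
\ker\rho_j=\{a\in A: J_ja\subseteq J_{j-1}\}.
\end{equation}
As in \cite{CKLS}, let $m$ be the least index such that $L_m$ has zero right
annihilator in $A/J_{m-1}$, that is, such that $\ker\rho_m=J_{m-1}$. It exists
because $1\in J_n$.

Let $E_j=\End({}_AL_j)$, with products composed from left to right. Right
multiplication by matrices makes $R_j$ a subring of $E_j$, and we regard $B_j$
as the scalar matrices in $R_j$. For $0\le j\le m$ put
\[
\Phi_j=(\rho_j,\dots,\rho_m)\colon\ A/J_{j-1}\longrightarrow
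R_j\times\dots\times R_m\ \subseteq\ E_j\times\dots\times E_m .
\]
Then $\Phi:=\Phi_0$ is the map of \cite{CKLS}, up to the order of the factors.
Finally, let
$s_r=\sum_{\sigma\in S_r}\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(r)}$ be the
standard polynomial.

\begin{theorem}\label{main}
Let $A$ be an affine cellular algebra, with the notation above.
\begin{enumerate}
\item[(1)] $A$ satisfies the monic polynomial identity
$s_{r_m}\cdots s_{r_1}s_{r_0}$, where $r_j=n_j^2+1$ and the factors have
disjoint sets of variables.
\item[(2)] The following are equivalent:
 \begin{enumerate}
 \item[(a)] $A/J_{j-1}$ is semiprime for $0\le j\le m$;
 \item[(b)] $B_j$ is reduced and $d_j$ is regular for $0\le j\le m$;
 \item[(c)] $B_j$ is reduced and $\Phi_j$ is injective for $0\le j\le m$.
 \end{enumerate}
Moreover, whether or not the $B_j$ are reduced:
 \begin{enumerate}
 \item[(i)] if $d_j$ is regular, then $E_j=R_j$;
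 \item[(ii)] if $\Phi$ is injective, then
 $c(A)=\Phi^{-1}(B_0\times\dots\times B_m)$;
 \item[(iii)] if $d_0,\dots,d_{m-1}$ are regular, then
 $\Phi_0,\dots,\Phi_m$ are injective.
 \end{enumerate}
In particular, under \textup{(a)--(c)} we have $E_j=R_j$ for all $j\le m$, and
the formula for $c(A)$ holds.
\item[(3)] If $d_0,\dots,d_n$ are units, then
$(\rho_0,\dots,\rho_n)\colon A\to R_0\times\dots\times R_n$ is an isomorphism.
\end{enumerate}
\end{theorem}

\section{The proof}\label{sec:proof}

We need one classical fact, a form of McCoy's theorem \cite{Mc}. We include
the standard proof by antisymmetric tensors.

\begin{lemma}\label{mccoy}
Let $M$ be a module over a commutative ring $B$. If $\psi\in M_r(B)$ acts
injectively on $M^r$, then $\det\psi$ acts injectively on $M$.
\end{lemma}

\begin{proof}
Consider arrays $(T_{i_1\dots i_r})$ of elements of $M$, with each index in
$\{1,\dots,r\}$. Applying $\psi$ in one index is injective. Hence so is
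applying it in all $r$ indices in turn. For $v\in M$, this composite sends
$(\epsilon_{i_1\dots i_r}v)$ to $(\epsilon_{i_1\dots i_r}(\det\psi)v)$, where
$\epsilon$ is the sign on permutations and is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
From $\ker\rho_m=J_{m-1}$ and \eqref{ker} we get
\begin{equation}\label{nil}
(\ker\rho_m)(\ker\rho_{m-1})\cdots(\ker\rho_j)\subseteq J_{j-1}
\qquad(0\le j\le m).
\end{equation}
From \eqref{form} and $\psi_j\adj(\psi_j)=\adj(\psi_j)\psi_j=d_j$ we get
\begin{equation}\label{big}
d_jR_j\subseteq\lambda_j(A)\cap\rho_j(A).
\end{equation}

(1) The polynomial $s_{r_j}$ is multilinear and alternating, and $R_j$ is
spanned over $B_j$ by fewer than $r_j$ elements. So $s_{r_j}$ vanishes on
$R_j$, and its values on $A$ lie in $\ker\rho_j$. Apply \eqref{nil} with
$j=0$.

\smallskip
(2)(i) By \eqref{big}, any $f\in E_j$ commutes with left multiplication by
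elements of $d_jR_j$. Thus $d_jf(X)=f(d_jX)=d_jXf(1)$ for $X\in R_j$.
Cancelling $d_j$ gives $f(X)=Xf(1)$.

\smallskip
(ii) If $z\in c(A)$, then $\lambda_j(z)X=X\rho_j(z)$ for all $X\in R_j$, by
\eqref{act}. Taking $X=1$ gives $\lambda_j(z)=\rho_j(z)$. This matrix is
therefore central, hence scalar. Conversely, if
$\Phi(z)\in B_0\times\dots\times B_m$, then $za-az\in\ker\Phi=0$ for all
$a\in A$.

\smallskip
(iii) Suppose $\rho_j(a),\dots,\rho_m(a)$ vanish. Then $a\in J_{m-1}$. If
$a\in J_i$ with $j\le i<m$, then $\psi_i[a]_i=0$ by \eqref{form}, so
$d_i[a]_i=0$, so $a\in J_{i-1}$. Descending, we reach $a\in J_{j-1}$.

\smallskip
(a)$\Rightarrow$(c). By \eqref{nil}, $\ker\Phi_j$ is a nilpotent ideal of
$A/J_{j-1}$, so it is zero. If $b\in B_j$ and $b^2=0$, then
$bR_j\subseteq L_j$ is an ideal of $A/J_{j-1}$ by \eqref{act}. Its square is
$(bR_j)\psi_j(bR_j)=0$, so $b=0$.

\smallskip
(c)$\Rightarrow$(b). By \eqref{form}, the restriction of $\Phi_j$ to $L_j$ is
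$X\mapsto(\psi_jX,0,\dots,0)$. So $\psi_j$ acts injectively on columns, and
$d_j$ is regular by Lemma~\ref{mccoy} with $M=B_j$.

\smallskip
(b)$\Rightarrow$(a). It suffices to show that $aAa\subseteq J_{j-1}$ implies
$a\in J_{j-1}$. Let $j\le i\le m$ and $X=\rho_i(a)$. Then $X\rho_i(A)X=0$, so
$d_iXe_{qp}X=0$ for all $p,q$, by \eqref{big}. The $(p,q)$ entry of this matrix
is $d_i(X_{pq})^2$, so $X=0$ by (b). Now (iii) gives $a\in J_{j-1}$.

\smallskip
(3) The homomorphism $(\rho_0,\dots,\rho_n)$ maps $J_j$ into
$F_j=R_0\times\dots\times R_j\times0\times\dots\times0$. By \eqref{form}, the
induced map $J_j/J_{j-1}\to F_j/F_{j-1}$ is the bijection $X\mapsto\psi_jX$.
A map of finitely filtered groups which is bijective on every layer is
bijective.
\end{proof}

If one is willing to quote the Amitsur--Levitzki theorem (that $s_{2r}$
vanishes on $r\times r$ matrices over a commutative ring), the same proof of
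(1) allows $r_j=2n_j$. This gives an identity of degree $2(n_0+\dots+n_m)$.
The degrees contributed by the layers add, whereas in the construction of
\cite[Theorem 3.10]{CKLS} they multiply.

\section{Comparison with the printed statement}\label{sec:printed}

This section is not needed for Theorem~\ref{main}. It shows that the
correction is necessary and loses no true implication.

Parts (1) and (3) of \cite[Theorem 4.3]{CKLS} are contained in parts (1) and
(3) of Theorem~\ref{main}. Part (2) there asserts the equivalence of
\begin{enumerate}
\item[(a$_0$)] $A/J_j$ is semiprime for $0\le j<m$;
\item[(b$_0$)] $B_j$ is reduced and $d_j$ is regular for $0\le j<m$;
\item[(c$_0$)] $\Phi$ is injective, and $B_j$ is reduced for $0\le j<m$;
\end{enumerate}
and that each of these implies
\begin{enumerate}
\item[(i$_0$)] $E_j\cong R_j$ for $0\le j<m$;
\item[(ii$_0$)] $c(A)=\Phi^{-1}(B_0\times\dots\times B_m)$.
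\end{enumerate}
These are twelve implications. The four marked ``true'' in the table follow at
once from Theorem~\ref{main}(2)(i)--(iii). The other eight are refuted by the
examples indicated.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
$\Rightarrow$&(a$_0$)&(b$_0$)&(c$_0$)&(i$_0$)&(ii$_0$)\\ \hline
(a$_0$)& &Ex.~\ref{exa}&Ex.~\ref{exa}&Ex.~\ref{exa}&Ex.~\ref{exa}\\
(b$_0$)&Ex.~\ref{exb}& &true&true&true\\
(c$_0$)&Ex.~\ref{exc}&Ex.~\ref{exc}& &Ex.~\ref{exc}&true
\end{tabular}
\end{center}

In the examples, $k$ is a field and $k[\varepsilon]=k[t]/(t^2)$. All three
satisfy the full definition of \cite{KX}. The involution of each $B_j$ is the
identity. The involution of $A$ is transposition in Example~\ref{exa}, where
the diagonal matrices over $k$ form a stable complement to $J_0$. It is the
identity in the other two, where any linear splitting of the chain will do.

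\begin{example}\label{exa}
Let
\[
A=\{D+\varepsilon X: D,X\in M_2(k),\ D\text{ diagonal}\}
\subseteq M_2(k[\varepsilon]),
\]
with $J_0=\varepsilon M_2(k)$ and $J_1=A$. Take $B_0=k$, $n_0=2$,
$[\varepsilon X]_0=X$, and $B_1=A/J_0=k\times k$, $n_1=1$. Both $\lambda_0$ and
$\rho_0$ send $D+\varepsilon X$ to $D$. So $m=1$ and (a$_0$) holds.

Since $\psi_0=0$ and $\ker\Phi=J_0$, both (b$_0$) and (c$_0$) fail. The left
module $L_0$ is the sum of two copies of each of two non-isomorphic
one-dimensional modules. So $E_0\cong M_2(k)\times M_2(k)$ and (i$_0$) fails.
Finally, $\varepsilon e_{12}\in\ker\Phi$ does not commute with $e_{11}$, so
(ii$_0$) fails.
\end{example}

\begin{example}\label{exb}
Let $A=k\times k[\varepsilon]$, $J_0=k\times0$ and $J_1=A$, with $B_0=k$,
$B_1=k[\varepsilon]$ and $n_0=n_1=1$. Then $m=1$ and $\psi_0=1$, so (b$_0$)
holds. But $A/J_0=k[\varepsilon]$ is not semiprime.
\end{example}

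\begin{example}\label{exc}
Let $A=(k+t^2k[t])\times k$, with
\[
J_0=t^4k[t]\times0,\qquad J_1=t^2k[t]\times0,\qquad J_2=A.
\]
Take all $n_j=1$, $B_0=k[t]$ and $B_1=B_2=k\times k$. Let $[\,\cdot\,]_0$ be
division by $t^4$, let $[\,\cdot\,]_1$ record the coefficients of $t^2$ and
$t^3$, and let $[(f,\gamma)]_2=(f(0),\gamma)$. Then \eqref{act} holds with
$\lambda_j=\rho_j$ and
\[
\rho_0(f,\gamma)=f,\qquad\rho_1(f,\gamma)=(f(0),f(0)),\qquad
\rho_2(f,\gamma)=(f(0),\gamma).
\]
Both $\rho_0$ and $\rho_1$ kill $(0,1)$, so $m=2$. The map $\Phi$ is injective
and every $B_j$ is reduced, so (c$_0$) holds.

But $J_1^2\subseteq J_0$. Hence $A/J_0$ is not semiprime and $\psi_1=0$, so
(a$_0$) and (b$_0$) fail. Since $A$ acts on $L_1\cong k^2$ by scalars,
$E_1\cong M_2(k)\not\cong k\times k=R_1$, and (i$_0$) fails.
\end{example}

The first two examples exploit the missing endpoints: (a$_0$) omits $A$
itself, and (b$_0$) omits $B_m$. In the third, $A$ and all the $B_j$ are
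reduced, so restoring the endpoints does not help. That example also refutes
the ``only if'' part of \cite[Lemma 4.2]{CKLS}, whose proof infers from the
injectivity of a composite that both maps are injective. The corollaries drawn
from Theorem 4.3(2) in \cite{CKLS} assume that $B_j$ is reduced and $d_j$ is
regular for all $j$, so Theorem~\ref{main} supplies what they take from it.

We finish by determining what the injectivity of $\Phi$ alone does mean. There
is no hypothesis on the determinants, some of which may vanish, as in
Example~\ref{exc}.

\begin{proposition}\label{single}
Suppose $B_0,\dots,B_m$ are reduced. Then $\Phi$ is injective if and only if
$A$ is semiprime.
\end{proposition}

\begin{proof}
By \eqref{nil}, $\ker\Phi$ is nilpotent, so it vanishes if $A$ is semiprime.

Conversely, let $\Phi$ be injective and suppose that $N\ne0$ is an ideal with
$N^2=0$. Take the least $j\le m$ with $\rho_j(N)\neq0$, and $a\in N$ with
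$X=\rho_j(a)\ne0$. Every $\rho_i$ with $i\neq j$ vanishes on
$J_ja\subseteq N\cap J_j$: for $i<j$ by minimality, and for $i>j$ because
$J_j\subseteq J_{i-1}$. So $\rho_j$ is injective on $J_ja$. By \eqref{act} and
\eqref{form}, left multiplication by $\psi_j$ is injective on
$[J_ja]_j=R_jX$.

Now $R_jX$ consists of the matrices whose rows all lie in the $B_j$-span $M$
of the rows of $X$. Thus $R_jX=M^{n_j}$, and Lemma~\ref{mccoy} shows that
$d_j$ acts injectively on $R_jX$. Since $aAa=0$, \eqref{big} gives
$d_jXe_{qp}X=0$, and hence $Xe_{qp}X=0$. So $(X_{pq})^2=0$ for all $p,q$. As
$B_j$ is reduced, $X=0$, a contradiction.
\end{proof}

\end{document}
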